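# Antitrace maps of minimal dimension for substitution sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport through a substitution chain is governed by the trace and the "antitrace" of a $2\times2$ transfer matrix. For an alphabet of $r$ letters, Wang, Grimm, and Schreiber obtained an antitrace map, linear over the trace map, of dimension $r(r+1)/2$. We construct one of dimension $3r-3$. Its variables are the same for all substitutions, and it holds for all unimodular matrices, degenerate ones included. For complex matrices we prove that $3r-3$ is minimal, the bound being attained by an $r$-letter Fibonacci sequence. The coefficients are locally bounded, and smooth except at $2^r$ points of trace space. A discontinuity is unavoidable in any dimension below $r(r+1)/2$. For real matrices the minimal dimension is $3r-O(\log r)$, and we find it exactly for $r\le9$ and for $r=2^k+1$. If the choice of variables may be switched according to the traces, the minimum is exactly $2r-1$. The same maps yield all elements of the transfer matrix.

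## I. INTRODUCTION

Trace maps have been a standard tool for substitution chains since 1983, when they were found for the Fibonacci sequence [1]. They were later constructed for arbitrary substitutions [2,3]. The number of variables was lowered in several steps, until Avishai, Berend, and Glaubman reached the minimal value $3r-3$ for an alphabet of $r$ letters [4].

Traces alone do not determine transport. A dielectric multilayer with real unimodular transfer matrix $A$ transmits the fraction [5–7]

$$
\mathcal T=\frac{4}{x_A^2+y_A^2},\qquad x_A=A_{11}+A_{22},\quad y_A=A_{21}-A_{12},\tag{1.1}
$$

of normally incident light. The quantity $y_A$ is called the antitrace [6]. Harmonic chains and tight-binding models lead to similar formulas, which also contain $A_{11}-A_{22}$.

Wang, Grimm, and Schreiber [7] showed that every substitution has an antitrace map. In contrast to the nonlinear recursion for the matrices themselves, this is a *linear* recursion whose coefficients are supplied by the trace map. Their variables are the antitraces of the letters and of the products of two different letters, so the dimension is $r(r+1)/2$.

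If degenerate matrices are excluded, three variables suffice by Cramer's rule, because two matrices without a common eigenvector generate all $2\times2$ matrices. Such a recursion breaks down whenever the chosen pair acquires a common eigenvector. This happens at half-wave resonances, and at the transparent states where transfer matrices commute. We therefore consider, as in Ref. [7], maps that hold for *all* matrices. For these we know of no improvement on $r(r+1)/2$, and of no lower bound for an individual substitution.

Our results are the following, for $r\ge2$ and with the definitions of Sec. II. "Minimal" means that the stated dimension is achieved for every substitution, and that one explicit primitive substitution allows nothing smaller. As in Ref. [7], trace variables are not counted.

1. Every substitution has an antitrace map with $3r-3$ fixed variables. For complex matrices this is minimal.
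2. For real matrices, the minimal number of fixed variables satisfies
$$
\max\{r+2^s-1,\;3r-6s\}\le d_{\mathbb R}(r)\le 3r-3,\qquad s=\lceil\log_2r\rceil .\tag{1.2}
$$
The value $r+2^s-1$ is exact for $r\le 9$ and for $r=2^k+1$.
3. If the variables may be switched according to the traces, the minimal dimension is $2r-1$.
4. With fixed variables and continuous coefficients, in particular polynomial ones, the minimal dimension is $r(r+1)/2$.

The first values are:

| $r$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| Ref. [7] | 3 | 6 | 10 | 15 | 21 | 28 | 36 | 45 |
| minimum with fixed variables, complex matrices | 3 | 6 | 9 | 12 | 15 | 18 | 21 | 24 |
| minimum with fixed variables, real matrices | 3 | 6 | 7 | 12 | 13 | 14 | 15 | 24 |

The number $3r-3$ agrees with that of Ref. [4], but for a different reason. For traces it counts independent parameters. For antitraces it is forced by the behavior of triangular matrices near the identity.

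Section II introduces the variables. Section III constructs the reduced maps, first for four letters and then in general, and Sec. IV proves the lower bounds. Matrix elements are treated in Sec. V and an application in Sec. VI. Section VII concludes. Matrix identities and an extension of the lower bound are given in two appendices.

## II. TRACE AND ANTITRACE VARIABLES

### A. Expansion of matrix products

Let $K=\mathbb R$ or $\mathbb C$, and let $A=(A_1,\dots,A_r)$ be unimodular $2\times2$ matrices over $K$. For a word $W=j_1\cdots j_N$ we write $A_W=A_{j_1}\cdots A_{j_N}$. A substitution $\sigma$ acts by

$$\sigma A=(A_{\sigma(1)},\dots,A_{\sigma(r)}).$$

The opposite order of multiplication corresponds to reversing the words $\sigma(j)$.

Put $x_j=x_{A_j}$, $a_j=A_j-\frac12x_jI$, and $c_{ij}=\frac12[A_i,A_j]$. As trace variables, collectively denoted by $x$, we use the $x_j$ together with

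$$
g_{ij}=\tfrac12x_{A_iA_j}-\tfrac14x_ix_j,\qquad
\tau_{ijk}=\tfrac14\left(x_{A_iA_jA_k}-x_{A_iA_kA_j}\right).\tag{2.1}
$$

The basic antitraces are $y_j=y_{A_j}$ and

$$
\omega_{ij}=y_{c_{ij}}=y_{A_iA_j}-\tfrac12(x_iy_j+x_jy_i).\tag{2.2}
$$

The matrix $g$ is symmetric, while $\omega\in\Lambda^2K^r$ and $\tau\in\Lambda^3K^r$ are alternating. Our conventions for exterior products are

$$
(t\wedge w)_{ij}=t_iw_j-t_jw_i,\qquad
(t\wedge\omega)_{ijk}=t_i\omega_{jk}+t_j\omega_{ki}+t_k\omega_{ij}.
$$

We combine the basic antitraces into $\xi=(y,\omega)\in K^n$, where $n=r(r+1)/2$.

By Appendix A,

$$
a_ia_j=g_{ij}I+c_{ij},\qquad a_ic_{jk}=\tau_{ijk}I+g_{ij}a_k-g_{ik}a_j .\tag{2.3}
$$

Multiplying out a word from its right end thus expresses $A_W$ through $I$, the $a_j$, and the $c_{jk}$, with coefficients polynomial in $x$. Consequently $x_{A_W}$ is a polynomial in $x$, and

$$
y_{A_W}=q_W(x)\cdot\xi\tag{2.4}
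$$

with a polynomial vector $q_W$. In particular,

$$
x(\sigma A)=T(x),\qquad \xi(\sigma A)=G(x)\,\xi(A),\tag{2.5}
$$

with polynomial $T$ and $G$. These are the trace map and the antitrace map of Ref. [7], written in the traceless variables familiar from invariant theory [8].

Two further facts are proved in Appendix A. First, if $g_p$ denotes the $p$th row of $g$, then

$$
g_p\wedge\omega=y_p\,\tau,\qquad p=1,\dots,r.\tag{2.6}
$$

Second, $g=0$ implies that all $c_{ij}$ vanish, so that $\omega=0$ and $\tau=0$. Since $g_{jj}=x_j^2/4-1$, the condition $g=0$ singles out exactly $2^r$ points of trace space.

### B. Dimension of an antitrace map

An *antitrace map of dimension $d$* for $\sigma$ consists of variables $Y=Q(x)\xi\in K^d$ and matrices $M(x)$ and $C(x)$ such that

$$
Y(\sigma A)=M(x)\,Y(A),\qquad y=C(x)\,Y(A)\tag{2.7}
$$

for all $A\in\mathrm{SL}_2(K)^r$. The entries of $Q$, $M$, and $C$ are $K$-valued functions of the traces $x=x(A)$ alone.

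We speak of *fixed variables* if $Q$ is polynomial. By Eq. (2.4), this covers antitraces of arbitrary words and their linear combinations. If $Q$ is unrestricted, we speak of *switched variables*.

To construct such a map it suffices to recover $\xi$ from $Y$. Indeed, if $\xi=E(x)Y$ for all $A$, then Eq. (2.7) holds with

$$
M(x)=Q(T(x))\,G(x)\,E(x),\tag{2.8}
$$

and with $C$ equal to the first $r$ rows of $E$.

## III. REDUCED ANTITRACE MAPS

### A. Four-letter sequences

The first saving occurs for $r=4$. We take real matrices here and regard $\omega$ as an antisymmetric $4\times4$ matrix. Let $*$ be the involution with $(*\omega)_{12}=\omega_{34}$, $(*\omega)_{13}=-\omega_{24}$, and $(*\omega)_{14}=\omega_{23}$, and put $\omega^\pm=\frac12(\omega\pm*\omega)$. We retain $y_1,\dots,y_4$ and

$$
z_1=\omega_{12}-\omega_{34},\qquad z_2=\omega_{13}+\omega_{24},\qquad z_3=\omega_{14}-\omega_{23}.\tag{3.1}
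$$

The three numbers $z_k=2\omega^-_{1,k+1}$ determine $\omega^-$.

Multiply the $(i,j,k)$ component of Eq. (2.6) by $g_{pi}$ and sum over $p$ and $i$. With $H=g^2$ and $D=\operatorname{tr}H$, this gives

$$
D\omega-H\omega-\omega H=\Theta,\qquad \Theta_{jk}=\sum_{p,i}g_{pi}\tau_{ijk}\,y_p .\tag{3.2}
$$

We claim that $(H\omega^++\omega^+H)^+=\frac12D\omega^+$. A rotation commutes with $*$, so we may take $H$ diagonal, with entries $h_i$. The operation $\omega\mapsto H\omega+\omega H$ then multiplies $\omega_{ij}$ by $h_i+h_j$. The two factors belonging to complementary index pairs have mean $D/2$, which proves the claim.

The $+$ part of Eq. (3.2) therefore yields

$$
\omega=\omega^-+\frac2D\left(\Theta+H\omega^-+\omega^-H\right)^+ \qquad (D\neq0).\tag{3.3}
$$

If $D=\sum g_{ij}^2$ vanishes, then $\omega=0$. Thus every four-letter substitution with real matrices has a seven-dimensional antitrace map.

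### B. Arbitrary substitution sequences

Call a linear map $b:\Lambda^2K^r\to K^m$ *nonsingular* if $b(t\wedge w)\neq0$ whenever $t\wedge w\ne0$. We show that the $r+m$ variables

$$Y=(y,z),\qquad z=b\,\omega,$$

then determine $\omega$.

Let $D=\sum|g_{ij}|^2$. If $D=0$, we have $\omega=0$. For $D>0$, define $L_p:\Lambda^2K^r\to\Lambda^3K^r$ by $L_p\zeta=g_p\wedge\zeta$, and set

$$
\Gamma=b^\dagger b+\frac1D\sum_pL_p^\dagger L_p .\tag{3.4}
$$

Adjoints refer to the standard scalar products.

The operator $\Gamma$ is positive definite. To see this, suppose $\langle\zeta,\Gamma\zeta\rangle=0$. Then $b\zeta=0$, and $t\wedge\zeta=0$ for a nonzero row $t$ of $g$. If $t_q\ne0$, the second equation reads

$$t_q\zeta_{jk}=t_j\zeta_{qk}-t_k\zeta_{qj}.$$

So $\zeta=t\wedge w$ with $w_k=\zeta_{qk}/t_q$, and nonsingularity of $b$ gives $\zeta=0$.

Applying $\Gamma$ to $\omega$ and using Eq. (2.6), we obtain

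$$
\boxed{\;\omega=\Gamma^{-1}\Big(b^\dagger z+\frac1D\sum_py_p\,L_p^\dagger\tau\Big).\;}\tag{3.5}
$$

The right-hand side is linear in $(y,z)$, and its coefficients depend only on the traces. Together with the rule $\omega=0$ for $D=0$, it provides the matrix $E(x)$ in Eq. (2.8).

For $D>0$ the coefficients are rational in $x$ and its complex conjugate, with nonvanishing denominators. They also stay bounded as $D\to0$. The operator $\Gamma$ is a continuous, positive definite function of $g/\sqrt D$, which ranges over a compact sphere, so $\Gamma^{-1}$ is uniformly bounded. Moreover, Eq. (A3) gives $|\tau_{ijk}|\le D^{3/4}$, whence $L_p^\dagger\tau/D=O(D^{1/4})$.

It remains to choose $b$. We take the sums along antidiagonals,

$$
z_\nu=\sum_{i<j,\ i+j=\nu}\omega_{ij},\qquad \nu=3,\dots,2r-1 .\tag{3.6}
$$

Sums of this kind are known from the problem of defining determinantal varieties by few equations [9].

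To check nonsingularity, let $t$ and $w$ be independent. Subtracting a multiple of $t$ from $w$ does not change $t\wedge w$. We may therefore assume that their first nonzero entries $t_p$ and $w_q$ have $p\ne q$. For $\nu=p+q$,

$$
\sum_{i<j,\ i+j=\nu}(t_iw_j-t_jw_i)=\sum_{i+j=\nu}\operatorname{sgn}(j-i)\,t_iw_j=\pm t_pw_q\neq0 ,
$$

because a nonzero term requires $i\ge p$ and $j\ge q$.

There are $2r-3$ sums in Eq. (3.6). We conclude that **every substitution has an antitrace map of dimension $3r-3$, valid for all real or complex unimodular matrices.** Its coefficients are locally bounded, and real-analytic away from the $2^r$ points $g=0$. The variables do not depend on $\sigma$, so different substitutions may also be applied at successive steps.

For real matrices there are sometimes better choices of $b$. For $r\le4$ or $r\le8$, regard $\mathbb R^r$ as a subspace of the quaternions or the octonions, respectively, and put

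$$b(t\wedge w)=\operatorname{Im}(\bar t\,w).$$

This expression is alternating. If it vanishes and $t\neq0$, then $|t|^2w=t(\bar tw)$ is a real multiple of $t$. Hence $b$ is nonsingular, and

$$
d_{\mathbb R}(r)\le r+3\quad(r\le4),\qquad d_{\mathbb R}(r)\le r+7\quad(r\le8).\tag{3.7}
$$

The quaternionic choice is Eq. (3.1).

### C. Switched variables

If $g\neq0$, let $g_{pq}$ be the first entry of largest modulus. The $(q,j,k)$ component of Eq. (2.6) reads

$$
g_{pq}\,\omega_{jk}=g_{pj}\,\omega_{qk}-g_{pk}\,\omega_{qj}+\tau_{qjk}\,y_p .\tag{3.8}
$$

So the $y_j$ and the $\omega_{qk}$ with $k\ne q$ determine $\xi$. If $g=0$, we take $q=1$ and use $\omega=0$. By Eq. (2.8), this gives an antitrace map of dimension $2r-1$, in which the traces select the index $q$ at each step.

## IV. MINIMAL DIMENSION

Special substitutions may have smaller antitrace maps. We first identify a class that does not, and then derive all lower bounds from a single family of matrices.

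### A. Generalized Fibonacci sequences

Let $x_*$ be the trace data of $(I,\dots,I)$, that is, $x_j=2$, $g=0$, and $\tau=0$. It is a fixed point of $T$. At $x_*$, the rules (2.3) reduce to $a_ia_j=c_{ij}$ and $a_ic_{jk}=0$. With $e_j$ the standard basis vectors, the coefficients in Eq. (2.4) for $W=j_1\cdots j_N$ therefore satisfy

$$
q_W(x_*)=(\alpha(W),\beta(W)),\qquad
\alpha(W)=\sum_pe_{j_p},\qquad \beta(W)=\sum_{p<q}e_{j_p}\wedge e_{j_q}.\tag{4.1}
$$

Let $S$ be the substitution matrix, $Se_j=\alpha(\sigma(j))$, and let $S_2(t\wedge w)=St\wedge Sw$. We call $\sigma$ *full* if the vectors $S_2^k\beta(\sigma(j))$, with $k\ge0$ and $1\le j\le r$, span $\Lambda^2K^r$.

Sort the pairs of positions in $\sigma(W)$ according to whether they lie in the image of the same letter. This gives

$$
\alpha(\sigma (W))=S\alpha(W),\qquad
\beta(\sigma (W))=S_2\beta(W)+\sum_j\alpha_j(W)\,\beta(\sigma(j)).\tag{4.2}
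$$

Consider the span of the vectors $q_{\sigma^l(j)}(x_*)$, $l\ge0$. It contains $K^r\oplus0$, from $l=0$, and it is invariant under the linear map (4.2). Hence it contains every $(0,S_2^k\beta(\sigma(j)))$. For a full substitution, this span is all of $K^n$.

Full substitutions exist for every $r$. Consider

$$
\sigma_r:\quad 1\to2,\quad 2\to3,\quad\dots,\quad r-1\to r,\quad r\to12 ,\tag{4.3}
$$

which is the Fibonacci rule for $r=2$. It is primitive, since its graph is strongly connected and has cycles of lengths $r$ and $r-1$. The characteristic polynomial of $S$ is $f(\mu)=\mu^r-\mu-1$. It has no rational root, so the Perron eigenvalue is irrational and the sequence is aperiodic. A multiple root of $f$ would equal the rational number $-r/(r-1)$, so the roots $\mu_1,\dots,\mu_r$ are distinct.

The vector $e_1$ is cyclic for $S$. It therefore decomposes as $e_1=\sum v_i$ into nonzero eigenvectors, and $e_2=Se_1=\sum\mu_iv_i$. Since $\beta(\sigma_r(r))=e_1\wedge e_2$, we find

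$$
S_2^k\beta(\sigma_r(r))=\sum_{i<j}(\mu_j-\mu_i)(\mu_i\mu_j)^k\,v_i\wedge v_j .\tag{4.4}
$$

From $(\mu_i\mu_j)^r=(\mu_i+1)(\mu_j+1)$ we see that the product $\mu_i\mu_j$ determines the sum $\mu_i+\mu_j$, and hence the pair. The products are therefore distinct. By the Vandermonde determinant, the integer vectors (4.4) span $\Lambda^2K^r$. Thus $\sigma_r$ is full.

In the rest of this section, $\sigma$ is any full substitution, and $(Q,M,C)$ is an antitrace map for it of dimension $d$.

### B. Triangular transfer matrices

Iterating Eq. (2.7) shows that, for $W=\sigma^l(j)$, the antitrace $y_{A_W}$ is the $j$th component of

$$
C(T^l(x))\,M(T^{l-1}(x))\cdots M(x)\,Q(x)\,\xi .\tag{4.5}
$$

Choose $n$ such words for which the vectors $q_W(x_*)$ are independent. The matrix with rows $q_W(x)$ remains invertible near $x_*$. Solving Eq. (2.4) for $\xi$ gives a matrix $P(x)$ with

$$
\xi(A)=P(x)\,Q(x)\,\xi(A)\tag{4.6}
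$$

for all $A$ whose traces are near $x_*$. If $M$ and $C$ are continuous at $x_*$, then so is $P$.

Now take a small $t\in K^r$, arbitrary $u,v\in K^r$, and the two unimodular tuples

$$
A_j^{+}=\sqrt{1+t_j^2}\;I+\begin{pmatrix}t_j&u_j\\0&-t_j\end{pmatrix},\qquad
A_j^{-}=\sqrt{1+t_j^2}\;I+\begin{pmatrix}t_j&0\\v_j&-t_j\end{pmatrix}.\tag{4.7}
$$

For all $u$ and $v$, both have the same trace data $x(t)$, namely

$$x_j=2\sqrt{1+t_j^2},\qquad g_{ij}=t_it_j,\qquad\tau=0.$$

This function is analytic and even in $t$, and $x(0)=x_*$. The antitraces are

$$
\xi(A^+)=(-u,\,-t\wedge u),\qquad \xi(A^-)=(v,\,-t\wedge v).
$$

As $u$ and $v$ vary, these vectors span

$$
V_t=K^r\oplus(t\wedge K^r).\tag{4.8}
$$

Equation (4.6) is linear in $\xi$ at fixed traces. Hence, for all sufficiently small $t$, including $t=0$,

$$
P(x(t))\,Q(x(t))\ \text{ acts as the identity on } V_t .\tag{4.9}
$$

In particular, $Q(x(t))$ is injective on $V_t$. For $t\ne0$ this space has dimension $2r-1$, so **every antitrace map for $\sigma$ has $d\ge2r-1$.** The map of Sec. III C is therefore minimal.

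From now on, we assume that the variables are fixed.

### C. Continuous coefficients

Suppose that $M$ and $C$ are continuous at $x_*$. Since $V_{\varepsilon t}=V_t$ for $\varepsilon\ne0$, we can let $\varepsilon\to0$ in Eq. (4.9). Then $P(x_*)Q(x_*)$ acts as the identity on every $V_t$. These spaces together span $K^n$, and so **$d\ge r(r+1)/2$.**

For polynomial coefficients and variables that serve all words at once, this reflects the classical description of the module generators [8]. Here it holds for a single substitution and under continuity alone. It shows that a discontinuity such as that of Eq. (3.5) at $g=0$ occurs in every smaller map with fixed variables.

### D. Complex matrices

We now drop all regularity assumptions on $M$ and $C$. The first step applies to both fields.

Write $Q(x(t))=(Q_1(t)\mid Q_2(t))$, where the two blocks act on $y$ and on $\omega$. By Eq. (4.9) at $t=0$, the $d\times r$ matrix $Q_1(0)$ is injective. After reordering the variables, the top $r\times r$ block $Q_1'$ of $Q_1$ is invertible near $t=0$. Let $Q_1''$ be the block formed by the other $m=d-r$ rows, and put

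$$
N(t)=\left(-Q_1''\,(Q_1')^{-1}\ \big|\ I_m\right).
$$

Then $\ker N(t)=\operatorname{im}Q_1(t)$. Define an $m\times r$ matrix $\Phi(t)$ by

$$
\Phi(t)\,w=N(t)\,Q_2(t)\,(t\wedge w).\tag{4.10}
$$

It is analytic and odd in $t$, and $\Phi(t)t=0$.

Conversely, suppose that $\Phi(t)w=0$. Then $Q_2(t)(t\wedge w)=Q_1(t)\eta$ for some $\eta\in K^r$. The vector $(-\eta,t\wedge w)\in V_t$ is thus annihilated by $Q(x(t))$, which forces $t\wedge w=0$. We have shown that

$$
\Phi(0)=0,\qquad \ker\Phi(t)=K\,t\quad\text{for small }t\ne0 .\tag{4.11}
$$

For $K=\mathbb C$ we apply the following theorem of Bruns [10].

> *Suppose that all $(k+1)\times(k+1)$ minors of an $m\times r$ matrix over a commutative Noetherian ring vanish, and that its $k\times k$ minors generate a proper ideal. Then this ideal has height at most $m+r-2k+1$.*

Take the ring of convergent power series in $t_1,\dots,t_r$, which is local of dimension $r$, and take $k=r-1$. All $r\times r$ minors of $\Phi$ vanish identically. By Eq. (4.11), the only common zero of the $(r-1)\times(r-1)$ minors near the origin is $t=0$. By the analytic Nullstellensatz, their ideal has the maximal ideal as its radical, and so has height $r$. Hence

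$$
r\le m+r-2(r-1)+1,\qquad\text{that is,}\qquad m\ge2r-3 .\tag{4.12}
$$

We conclude that **$d\ge3r-3$ for complex matrices.** The map of Sec. III B is therefore minimal. Appendix B shows that the bound persists if the variables are arbitrary polynomials in the matrix elements.

### E. Real matrices

For $K=\mathbb R$, restrict $t$ to a small sphere $|t|=\varepsilon$. The tangent bundle of the projective space $\mathbb{RP}^{r-1}$ consists of the pairs $(t,w)$ with $w\perp t$, modulo $(t,w)\sim(-t,-w)$. Since $\Phi$ is odd, $\Phi(t)w$ is well defined on this bundle. By Eq. (4.11), it embeds the tangent bundle in the trivial bundle of rank $m$. The complementary bundle has rank $m-r+1$.

The total Stiefel–Whitney class of the tangent bundle is $(1+h)^r$ in $\mathbb Z_2[h]/(h^r)$ [11]. With $s=\lceil\log_2r\rceil$, we have $(1+h)^{2^s}=1$ in this ring. The class of the complement is therefore $(1+h)^{2^s-r}$. Its top term $h^{2^s-r}$ is nonzero, because $2^s-r<r$. Thus $m-r+1\ge2^s-r$, or

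$$
d\ge r+2^s-1 .\tag{4.13}
$$

This equals $3r-3$ for $r=2^k+1$, and it agrees with Eq. (3.7) for $r=4,6,7,8$. Together these cases include all $r\le9$.

For general $r$ we use two further theorems.

- Hirsch [12]: a manifold immerses in $\mathbb R^N$ if $N$ exceeds its dimension and its tangent bundle embeds in the trivial bundle of rank $N$.
- Davis [13]: $\mathbb{RP}^{2(k+\kappa-1)}$ does not immerse in $\mathbb R^{4k-2\kappa}$, where $\kappa$ is the number of ones in the binary expansion of $k\ge1$.

By the first, $\mathbb{RP}^{r-1}$ immerses in $\mathbb R^{m+1}$. In the second, take $k=\lfloor(r-1)/2\rfloor-s+1$. If $k\ge1$, then $\kappa\le s$ and $2(k+\kappa-1)\le r-1$. It follows that

$$m\ge4k-2\kappa\ge2r-6s,$$

so $d\ge3r-6s$. If $k<1$, then $r\le2s$ and this bound is trivial. This completes the proof of Eq. (1.2).

## V. MAPS FOR MATRIX ELEMENTS

Equations (2.3) and (A2) are identities between matrices. In Secs. II and III we used only that the antitrace is linear and vanishes on $I$. The same is true of $A_{12}$, $A_{21}$, and $A_{11}-A_{22}$.

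Each of these quantities therefore obeys the reduced maps with the same matrix $M(x)$, and only the initial vector changes. Together with the trace, they give the whole transfer matrix. The corresponding observation of Ref. [7] thus survives the reduction.

## VI. APPLICATION

As an example, consider an optical multilayer with four kinds of layers, stacked according to $\sigma_4$. One inflation step is

$$(A_1,A_2,A_3,A_4)\to(A_2,A_3,A_4,A_1A_2).$$

The traceless part of $A_1A_2$ is $\frac12(x_1a_2+x_2a_1)+c_{12}$. Denoting the next generation by primes and using Eq. (A1), we obtain

$$
\begin{aligned}
y_1'&=y_2,\qquad y_2'=y_3,\qquad y_3'=y_4,\\
y_4'&=\tfrac12(x_1y_2+x_2y_1)+\omega_{12},\\
z_1'&=\omega_{23}+\tfrac12(x_1\omega_{24}+x_2\omega_{14})-g_{14}y_2+g_{24}y_1,\\
z_2'&=\omega_{24}-\tfrac12(x_1\omega_{23}+x_2\omega_{13})+g_{13}y_2-g_{23}y_1,\\
z_3'&=-\omega_{34}-\tfrac12x_2\omega_{12}+g_{12}y_2-g_{22}y_1 .
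\end{aligned}\tag{6.1}
$$

Inserting Eq. (3.3) for $\omega$ closes the system in seven variables instead of ten. By Eq. (4.13), six fixed variables cannot suffice. The transmission coefficient of the word $\sigma_4^l(1)$ is $4/(x_1^2+y_1^2)$, evaluated after $l$ steps.

Suppose that at least one initial matrix has trace different from $\pm2$. Then the denominator $D$ never vanishes along the orbit. Indeed, $\sigma_4$ is invertible as a map of the free group, so all generations generate the same matrix group. If $g=0$ in one generation, Appendix A shows that every element of this group has trace $\pm2$, contrary to our assumption.

A single rational recursion therefore covers the whole orbit. This includes a half-wave resonance $A_1=-I$, at which the three antitraces of $A_1$, $A_2$, and $A_1A_2$ no longer determine the others.

## VII. CONCLUSIONS

We have lowered the dimension of the antitrace map of an arbitrary substitution from $r(r+1)/2$ to $3r-3$, without restricting the transfer matrices. For complex matrices and fixed variables, no further general reduction is possible. The price is a bounded discontinuity of the coefficients at finitely many points of trace space, and we have shown that some discontinuity is necessary. With switched variables the exact minimum is $2r-1$. All lower bounds hold for every full substitution, and in particular for the sequences (4.3).

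For real matrices, we have determined the minimum for $r\le9$ and for $r=2^k+1$, and to within $6\lceil\log_2r\rceil$ in all other cases. Its exact value for general $r$ remains open.

## APPENDIX A: RELATIONS FOR TRACELESS MATRICES

For traceless $2\times2$ matrices, put $(a,b)=\frac12\operatorname{tr}(ab)$ and $a\times b=\frac12[a,b]$. The form $(a,b)$ is bilinear and nondegenerate, and $(a,b\times c)=\frac12\operatorname{tr}(abc)$ is alternating. In this notation,

$$g_{ij}=(a_i,a_j),\qquad c_{ij}=a_i\times a_j,\qquad\tau_{ijk}=(a_i,c_{jk}).$$

The multilinear identities

$$
ab=(a,b)I+a\times b,\qquad a\times(b\times c)=(a,b)\,c-(a,c)\,b\tag{A1}
$$

follow from the multiplication table of the Pauli matrices. They give Eq. (2.3).

Next,

$$
(v,a)\,b\times c+(v,b)\,c\times a+(v,c)\,a\times b=(a,b\times c)\,v .\tag{A2}
$$

Both sides are alternating and trilinear in $a,b,c$, so it suffices to take the three Pauli matrices. Both sides then equal $iv$. Taking the antitrace with $v=a_p$ gives Eq. (2.6).

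If $U$ is the coordinate matrix of $a_i,a_j,a_k$ in the Pauli basis, then $\tau_{ijk}=\sqrt{-1}\,\det U$, and their Gram matrix is $U^{\mathsf T}U$. Hence

$$
\tau_{ijk}^2=-\det\,(g_{pq})_{p,q\in\{i,j,k\}} .\tag{A3}
$$

Hadamard's inequality gives $|\tau_{ijk}|^2\le D^{3/2}$.

Finally, if $g=0$, the $a_j$ span a totally isotropic subspace of a nondegenerate three-dimensional space. Such a subspace has dimension at most one. The $a_j$ are therefore multiples of a single nilpotent matrix. Thus all $c_{ij}$ vanish, and every product of the $A_j^{\pm1}$ has trace $\pm2$.

## APPENDIX B: GENERAL POLYNOMIAL VARIABLES

Let $K=\mathbb C$, and suppose that Eq. (2.7) holds with arbitrary polynomials $Y_1,\dots,Y_d$ in the matrix elements. As in Eq. (4.5), each word $W=\sigma^l(j)$ satisfies

$$
y_{A_W}=\sum_kp_{W,k}(x)\,Y_k(A)\tag{B1}
$$

for some functions $p_{W,k}$.

Let $\gamma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, so that $y_B=\operatorname{tr}(B\gamma)$. For a polynomial $Y$, define

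$$
F_Y(A)=-\frac32\int_{\mathrm{SU}(2)}Y(UAU^{-1})\;U^{-1}\gamma U\,dU ,
$$

with normalized Haar measure. By Schur's lemma and $\operatorname{tr}\gamma^2=-2$, the choice $Y=y_{A_W}$ gives the traceless part of $A_W$.

For any $Y$, the polynomial map $F_Y$ commutes with conjugation by $\mathrm{SU}(2)$, and hence by $\mathrm{SL}_2(\mathbb C)$. By Procesi's theorem [8], such a map is a linear combination of products of the $A_j$, with coefficients polynomial in the traces. Its antitrace $\hat Y$ therefore has the form $q(x)\cdot\xi$ with polynomial $q$.

The coefficients in Eq. (B1) are invariant under conjugation. Averaging that equation thus replaces each $Y_k$ by $\hat Y_k$ and leaves the left-hand side unchanged. This is all that was needed for Eq. (4.6), so the bound $d\ge3r-3$ holds for full substitutions in this wider setting too.
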